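# A short proof of the stability theorem for positive semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral, Horton and Jasra proved that a time-inhomogeneous positive semigroup with a strong Lyapunov function and local two-sided density bounds forgets its initial condition exponentially fast, with a Lipschitz estimate in a weighted norm. We give a short, self-contained proof, in discrete and continuous time. It uses a two-step recursion and a coupling that removes only half of a common part of two measures. The same coupling proves their extended theorem, in which no density is assumed.

## 1. The theorem

Let $E$ be a measurable space, let $V:E\to[1,\infty)$ be measurable, and put $K_r=\{V\le r\}$. For a function $f$ and a signed measure $\sigma$, write
$$\|f\|=\sup_E |f|/V,\qquad \|\sigma\|=|\sigma|(V).$$
All sets and functions are measurable. Measures are positive unless called signed. All measures have finite norm, except possibly the reference measure $\nu$ below.

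Time runs over $\mathbb N$ or $\mathbb R_+$, and $\tau>0$ is a fixed time step. In discrete time we take $\tau=1$, as in [DHJ, §2.2]. Let $(Q_{s,t})_{s\le t}$ be positive kernels with $Q_{s,s}=I$ and $Q_{s,u}Q_{u,t}=Q_{s,t}$. The normalised semigroup is
$$\Phi_{s,t}(\mu)=\frac{\mu Q_{s,t}}{\mu Q_{s,t}1}.$$

We use two hypotheses, both uniform in $t$.

**(L)** There is $M\ge1$ such that $Q_{t,t+u}V\le MV$ for $0\le u\le\tau$. For every $\varepsilon>0$ there is $r$ such that $Q_{t,t+\tau}V\le\varepsilon V$ outside $K_r$.

**(A)** There are a number $r_1$ and a measure $\nu$ with $\nu(K_{r_1})=1$ such that the following holds. For each $r\ge r_1$ there are $a_r\in(0,1]$ and $\beta_r<\infty$ such that, for $x\in K_r$, $F\subset K_r$ and $0\le u\le\tau$,
$$a_r\,\nu(F)\le Q_{t,t+\tau}(x,F)\le\beta_r\,\nu(F),\qquad Q_{t,t+u}1(x)\ge a_r .$$

For a probability measure $\mu$, put $\omega(\mu)=\sup_{r\ge r_1}a_r\,\mu(K_r)\in(0,1]$.

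**Theorem 1.** *Assume (L) and (A). There are $C<\infty$ and $b>0$ such that, for all $s\le t$ and all probability measures $\mu,\eta$ of finite norm,*
$$\|\Phi_{s,t}(\mu)-\Phi_{s,t}(\eta)\|\le \frac{C\,\eta(V)}{\omega(\mu)\,\omega(\eta)}\;e^{-b(t-s)}\,\|\mu-\eta\| .$$

By Markov's inequality, the prefactor is bounded on sets where $\mu(V)$ and $\eta(V)$ are bounded.

Theorem 1 contains the main theorem of Del Moral, Horton and Jasra [DHJ, Theorem 1.3], because their hypotheses imply ours:

- They assume $Q_{t,t+\tau}V\le\Theta_\tau V$, where $\Theta_\tau$ is bounded with compact superlevel sets and $V$ is bounded on compact sets. This gives (L) for steps of length $\tau$.
- Their condition $(\mathcal A)_V$ bounds the density of $Q_{t,t+\tau}$ with respect to a Radon measure $\nu_\tau$ above and below on $K_r\times K_r$. This gives (A) for steps of length $\tau$, with $\nu=\nu_\tau/\nu_\tau(K_{r_1})$.
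- The bounds for $u<\tau$ are among their assumptions in continuous time, and are trivial in discrete time.

## 2. Earlier proofs, and what is new

Whiteley [W] proved weighted-norm stability in discrete time under hypotheses of this kind, building on Kleptsyna–Veretennikov [KV] and Douc–Fort–Moulines–Priouret [DFMP]. The Lipschitz estimate, in both time settings, is due to [DHJ]. It is surveyed in [ADO], and [DGe] gives a recent account of the literature.

Short proofs of Harris' theorem are known for Markov kernels [HM, CM, ADO]. For general positive kernels there is an additional difficulty: the masses $Q_{s,t}1(x)$ at different points $x$ must be compared uniformly in time. In the time-homogeneous theorems of [CV] and [BCGM], such a comparison is a hypothesis to be checked separately.

The simplest proof of the full theorem that I know of is the one in [DHJ]. It has five stages.

1. It proves tightness of the normalised flow (Appendix A.2, after [W, Proposition 1]).
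2. It bounds the normalised masses above and below (Appendix A.2, after [W, Lemma 10]). Each bound expands an $n$-step product into $2^n$ terms and counts visits to a compact set.
3. It derives drift and minorisation conditions for a triangular array of Doob transforms (§3.4 and §6.2).
4. It proves contraction in an adapted norm, following [HM] (Lemma 2.3).
5. It transfers the estimate back to $\Phi$ through two changes of measure (§6.3).

The contribution of this paper is a simpler proof. Stages 1 and 2 are replaced by the single recursion (5). Stages 3 and 4 are replaced by Lemma 2, which applies directly to the given kernels in the given norm. Stage 5 becomes one algebraic identity.

The proof occupies Sections 3 and 4, and quotes nothing beyond basic measure theory. It gives an explicit rate. It does not use the topological assumptions of [DHJ], the boundedness of $Q_{s,t}1$, or the assumption that $Q_{s,t}f/V$ vanishes at infinity for all $s<t$. Sections 5 and 6 recover their extended theorems and their Krein–Rutman corollary.

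**Credit for ideas.** The use of $Q_{s,t}1$ as a weight goes back to Del Moral–Guionnet [DGu]. Pairing a Lyapunov function with a subinvariant function appears in [CV, BCGM]. Subtracting a common part is Doeblin's idea. Doing so inside an invariant class, after adding a positive background to signed data, is familiar from coupling proofs for expanding maps [KKM]. The recursion (5) is of Doeblin–Fortet type. Like the counting arguments of [DFMP, W], it exploits two consecutive visits to one set.

## 3. The halving lemma

If we remove the whole common part of two measures, the remainders may sit where $V$ is large. If we remove only half of it, each remainder stays comparable to the measure it came from. We can then repeat the operation at every step.

**Lemma 2.** *Let $P_0,\dots,P_{n-1}$ be positive kernels with $\|P_kV\|<\infty$. Let $h_k,w_k$ $(0\le k\le n)$ be nonnegative functions of finite norm, with $h_k=P_kh_{k+1}$. Call a measure $\mu$ **$k$-good** if $\mu(V)\le\mu(w_k)$. Suppose that, for some $\theta\in(0,1)$ and $D<\infty$:*

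**(a)** *For $k<n$, we have $w_k\le P_kw_{k+1}$ and $4P_kV\le V+P_kw_{k+1}$.*

**(b)** *If $k<n$ and $\mu,\eta$ are $k$-good with $\mu(h_k)=\eta(h_k)=z$, then $\mu P_k$ and $\eta P_k$ both dominate a measure $\gamma$ with $\gamma(h_{k+1})\ge2\theta z$.*

**(c)** *There is a point $o$ with $w_0(o)\ge2V(o)$, and $w_n\le Dh_n$ on $E$.*

*Then every signed measure $\sigma$ with $\sigma(h_0)=0$ satisfies*
$$\|\sigma P_0\cdots P_{n-1}\|\le4D\,(1-\theta)^n\,\|h_0\|\,\|\sigma\| .$$

*Proof.* If $\mu$ is $k$-good, then (a) gives
$$4\,\mu P_k(V)\le\mu(w_k)+\mu P_k(w_{k+1})\le2\,\mu P_k(w_{k+1}).$$
Thus $\mu P_k(V)\le\frac12\mu P_k(w_{k+1})$, and so
$$\tfrac12\,\mu P_k\le\mu'\le\mu P_k\quad\Longrightarrow\quad\mu'\text{ is }(k+1)\text{-good}.\tag{1}$$

Put $\zeta=\|\sigma\|\,\delta_o/V(o)$, $\mu_0=\sigma^++\zeta$ and $\eta_0=\sigma^-+\zeta$. Both $\mu_0$ and $\eta_0$ have norm at most $2\|\sigma\|\le\zeta(w_0)$, so both are $0$-good. They give $h_0$ the same integral $z_0\le2\|h_0\|\|\sigma\|$.

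Suppose $\mu_k,\eta_k$ are $k$-good and give $h_k$ the same integral $z_k$. Take $\gamma$ from (b) and set
$$\mu_{k+1}=\mu_kP_k-\tfrac12\gamma,\qquad \eta_{k+1}=\eta_kP_k-\tfrac12\gamma .$$
These measures are $(k+1)$-good by (1). They give $h_{k+1}$ the same integral
$$z_{k+1}=z_k-\tfrac12\gamma(h_{k+1})\le(1-\theta)z_k .$$

By construction, $\sigma P_0\cdots P_{n-1}=\mu_n-\eta_n$. Its norm is at most $\mu_n(w_n)+\eta_n(w_n)\le2Dz_n$. ∎

## 4. Proof of Theorem 1

Let $B=K_{r_1}$ and let $\nu_B=\nu(\,\cdot\cap B)$, which is a probability measure. Multiply $Q_{s,t}$ by $a_{r_1}^{-(t-s)/\tau}\ge1$. This leaves $\Phi$ unchanged. It preserves (L) and (A), with the same $a_r$ and with new constants $M$ and $\beta_r$. We may therefore assume that
$$Q_{t,t+\tau}(x,\cdot)\ge\nu_B\qquad(x\in B).\tag{2}$$

Fix $r\ge r_1$ such that $Q_{t,t+\tau}V\le V/(4M)$ outside $K=K_r$ for all $t$. Set
$$a=a_r,\qquad\beta=\beta_r,\qquad L=\frac{2\beta+M^2}{a},\qquad A=\frac{4Mr}{a}.$$

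Given $s\le t$, let $n=\lfloor(t-s)/\tau\rfloor$ and $s_k=s+k\tau$. Define
$$P_k=Q_{s_k,s_{k+1}},\qquad h_k=Q_{s_k,t}1,\qquad m_k=\inf_Bh_k .$$
Then $h_k=P_kh_{k+1}$ for $k<n$. By (L), (A) and (2),
$$\|h_k\|\le M\|h_{k+1}\|,\qquad\|h_n\|\le M,\qquad m_0\ge m_1\ge\dots\ge m_n\ge a.\tag{3}$$

### Step 1. Comparing masses

We show by backward induction that
$$\|h_k\|\le L\,m_k\qquad(0\le k\le n).\tag{4}$$
For $k\ge n-1$, (3) gives $\|h_k\|\le M^2\le Lm_k$.

Let $k\le n-2$. Outside $K$ we have
$$h_k\le\frac{\|h_{k+1}\|}{4M}\,V\le\frac{\|h_{k+2}\|}{4}\,V,\qquad h_{k+1}\le\frac{\|h_{k+2}\|}{4M}\,V .$$
On $K$, the second bound and (A) give
$$h_k=P_k(1_Kh_{k+1})+P_k(1_{K^c}h_{k+1})\le\beta\,\nu(1_Kh_{k+1})+\frac{\|h_{k+2}\|}{4}\,V .$$
Since $B\subset K$, the lower bound in (A) gives $m_k\ge a\,\nu(1_Kh_{k+1})$. Therefore
$$\|h_k\|\le\frac\beta a\,m_k+\frac14\,\|h_{k+2}\| .\tag{5}$$
Now $\beta/a\le L/2$, and $\|h_{k+2}\|\le Lm_{k+2}\le Lm_k$ by induction. This proves (4).

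By (3) and (4), $m_{k+1}\ge\|h_k\|/(ML)$ for $k<n$. Let $R\ge r_1$. On $K_R$, hypothesis (A) gives $h_0\ge a_Rm_1$ if $n\ge1$, and $h_0\ge a_R\ge a_R\|h_0\|/M$ if $n=0$. In both cases, every probability measure $\mu$ satisfies
$$\mu(h_0)\ge\frac{\omega(\mu)}{ML}\,\|h_0\| .\tag{6}$$

### Step 2. Halving

We apply Lemma 2 with $w_k=A1_B$. Thus $\mu$ is good when $\mu(V)\le A\mu(B)$.

(a) We have $P_k1_B\ge1_B$ by (2), and $P_k1_B\ge a1_K$ by (A). Hence
$$4P_kV\le V+4Mr\,1_K\le V+A\,P_k1_B .$$

(b) If $\mu$ is good and $\mu(h_k)=z$, then $z\le A\|h_k\|\,\mu(B)$. By (2), $\mu P_k$ dominates
$$\gamma=\frac{z}{A\|h_k\|}\,\nu_B,$$
and the same holds for $\eta P_k$. Moreover $\gamma(h_{k+1})\ge zm_{k+1}/(A\|h_k\|)\ge z/(AML)$. So we may take $\theta=1/(2AML)$.

(c) Any $o\in B$ will do, since $A\ge2r$. By (3) we may take $D=A/a$.

The last kernel $Q_{s_n,t}$ multiplies norms by at most $M$. With $b=\theta/\tau$ we have $(1-\theta)^n\le e^{\theta}e^{-b(t-s)}\le2e^{-b(t-s)}$. So Lemma 2 gives
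$$\|\sigma Q_{s,t}\|\le8MD\,e^{-b(t-s)}\,\|h_0\|\,\|\sigma\|\qquad\text{whenever }\sigma(h_0)=0.\tag{7}$$

### Step 3. Normalising

Let $\mu,\eta$ be measures, and let $g\ge0$ have finite norm and positive integral under both. Then
$$\frac{\mu}{\mu(g)}-\frac{\eta}{\eta(g)}=\frac1{\mu(g)}\Big(\mu-\eta-\frac{(\mu-\eta)(g)}{\eta(g)}\,\eta\Big),$$
so
$$\Big\|\frac{\mu}{\mu(g)}-\frac{\eta}{\eta(g)}\Big\|\le\frac1{\mu(g)}\Big(1+\frac{\|g\|\,\eta(V)}{\eta(g)}\Big)\|\mu-\eta\| .\tag{8}$$

For probability measures $\mu,\eta$, take $\sigma=\mu/\mu(h_0)-\eta/\eta(h_0)$. Then $\sigma(h_0)=0$ and $\sigma Q_{s,t}=\Phi_{s,t}(\mu)-\Phi_{s,t}(\eta)$. By (8) and (6),
$$\|h_0\|\,\|\sigma\|\le\frac{2M^2L^2\,\eta(V)}{\omega(\mu)\,\omega(\eta)}\,\|\mu-\eta\| .$$
Substituting into (7) proves Theorem 1, with
$$C=16M^3L^2D,\qquad b=\frac{a^2}{8\tau rM^2(2\beta+M^2)}.\qquad∎$$

## 5. The extended theorem

Theorems 4.2 and 4.3 of [DHJ] concern *stable $V$-positive semigroups*, which need not have densities. They also follow from Lemma 2.

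Given a function $H>0$, put
$$H_{s,t}=Q_{s,t}H,\qquad R^t_{s,u}(x,dy)=\frac{Q_{s,u}(x,dy)\,H_{u,t}(y)}{H_{s,t}(x)}\qquad(s\le u\le t).$$
We replace (A) by the following hypothesis, under which the $R^t_{s,u}$ are Markov kernels.

**(S)** We have $H_{s,t}\le V$ for all $s\le t$. For every large $r$ there are $c_r,\alpha_r\in(0,1]$ such that $H_{s,t}\ge c_r$ on $K_r$ for all $s\le t$, and
$$R^t_{s,s+\tau}(x,F)-R^t_{s,s+\tau}(y,F)\le1-\alpha_r\qquad(x,y\in K_r,\ F\subset E,\ s+\tau\le t).$$

A stable $V$-positive semigroup [DHJ, Definition 3.4] satisfies (L) and (S) after normalisation. Indeed, the definition supplies a flow $\bar\eta_t=\Phi_{0,t}(\bar\eta_0)$ for which $\bar\eta_tQ_{t,t+u}1$ is bounded away from zero, uniformly in $t$ and $u\le\tau$. The semigroup $Q_{s,t}/\bar\eta_sQ_{s,t}1$ therefore still satisfies (L), and it has the same $\Phi$ and $R$. The second and third conditions of the definition give (S) for this semigroup, once $H$ is divided by a constant. That division affects only $C$ below.

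**Theorem 3.** *Assume (L) and (S). There are $C<\infty$ and $b>0$ with the following properties.*

(i) *For $s\le u\le t$ and probability measures $p,p'$ that integrate $V/H_{s,t}$,*
$$\big|(p-p')R^t_{s,u}\big|(V/H_{u,t})\le Ce^{-b(u-s)}\,|p-p'|(V/H_{s,t}).$$

(ii) *For $s\le t$ and probability measures $\mu,\eta$ of finite norm,*
$$\|\Phi_{s,t}(\mu)-\Phi_{s,t}(\eta)\|\le C\,\kappa\,e^{-b(t-s)}\|\mu-\eta\|,$$
*where*
$$\kappa=\frac{\Phi_{s,t}(\mu)(H)}{\mu(H_{s,t})}\,\big(1+\Phi_{s,t}(\eta)(V)\big)\Big(1+\frac{\eta(V)}{\eta(H_{s,t})}\Big).$$

Part (i) is [DHJ, Theorem 4.2] together with its continuous-time version. Bounding each term of $\kappa$ uniformly in time gives the constant $\kappa(\eta,\mu)$ of [DHJ, Theorem 4.3].

*Proof.* Choose a large $r$ such that $K_r\neq\emptyset$ and $Q_{t,t+\tau}V\le V/4$ outside $K_r$ for all $t$. Put $A=4Mr/c_r$. Choose $r'\ge r$ such that $Q_{t,t+\tau}V\le V/(2A)$ outside $K_{r'}$ for all $t$.

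Given $s\le u\le t$, let $n=\lfloor(u-s)/\tau\rfloor$, and define $s_k$ and $P_k$ as before. We apply Lemma 2 with $h_k=H_{s_k,t}$ and $w_k=Ah_k$.

Condition (a) holds because $w_k=P_kw_{k+1}$ and $4P_kV\le V+4Mr1_{K_r}\le V+w_k$. Condition (c) holds with any $o\in K_r$ and $D=A$.

For (b), let $\mu,\eta$ be $k$-good with $\mu(h_k)=\eta(h_k)=z$. We may assume $z>0$. Outside $K_{r'}$ we have $h_k\le P_kV\le V/(2A)$. Since $\mu(V),\eta(V)\le Az$, the probability measures $q=h_k\mu/z$ and $q'=h_k\eta/z$ each give $K_{r'}$ mass at least $1/2$. Write $R=R^t_{s_k,s_{k+1}}$. For every set $F$,
$$qR(F)-q'R(F)=\iint\big(R(x,F)-R(y,F)\big)\,q(dx)\,q'(dy)\le1-\frac{\alpha_{r'}}4 .$$
So $qR\wedge q'R$ has mass at least $\alpha_{r'}/4$. But $qR=h_{k+1}\cdot(\mu P_k)/z$, and similarly for $q'$. Hence (b) holds with $\gamma=\mu P_k\wedge\eta P_k$ and $\theta=\alpha_{r'}/8$.

Since $\|h_0\|\le1$, we obtain, exactly as for (7) and with $b=\theta/\tau$,
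$$\|\sigma Q_{s,u}\|\le8MA\,e^{-b(u-s)}\|\sigma\|\qquad\text{whenever }\sigma(H_{s,t})=0.\tag{9}$$
Part (i) is (9) for $\sigma=(p-p')/H_{s,t}$, because $(p-p')R^t_{s,u}=H_{u,t}\cdot(\sigma Q_{s,u})$.

For (ii), put $\mu'=\mu Q_{s,t}/\mu(H_{s,t})$ and $\eta'=\eta Q_{s,t}/\eta(H_{s,t})$. Applying (8) to $\mu',\eta'$ with $g=1$ gives
$$\|\Phi_{s,t}(\mu)-\Phi_{s,t}(\eta)\|\le\Phi_{s,t}(\mu)(H)\,\big(1+\Phi_{s,t}(\eta)(V)\big)\,\|\mu'-\eta'\| .$$
Here $\mu'-\eta'=\sigma Q_{s,t}$ with $\sigma=\mu/\mu(H_{s,t})-\eta/\eta(H_{s,t})$. Apply (9) with $u=t$, and bound $\|\sigma\|$ by (8) with $g=H_{s,t}$. ∎

## 6. The time-varying Krein–Rutman estimate

Finally, (7) gives the rank-one approximation of [DHJ, Corollary 2], with the rank-one operator normalised as in their §4.2.

**Corollary 4.** *Assume (L) and (A). Let $\mu$ be a probability measure of finite norm, and put $\mu_t=\Phi_{0,t}(\mu)$. Let $H>0$ have finite norm and be bounded away from zero on each $K_r$. There is $c<\infty$ such that, for all $s\le t$ and $\|f\|\le1$,*
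$$\Big\|\frac{Q_{s,t}f}{\mu_sQ_{s,t}1}-\frac{Q_{s,t}H}{\mu_sQ_{s,t}H}\,\mu_t(f)\Big\|\le c\,e^{-b(t-s)},$$
*with $b$ as in Theorem 1.*

*Proof.* The statement is unaffected by the rescaling in Section 4, whose notation we use.

First take $s=0$. The measure $\mu^*=\mu+\mu(V)\delta_o/V(o)$ is good, and by (1) so are its successive images. Hence
$$\mu Q_{0,t}V\le M\,\mu^*P_0\cdots P_{n-1}V\le MD\,\mu^*(h_0)\le2MD\,\|h_0\|\,\mu(V).$$
By (6), $\sup_t\mu_t(V)<\infty$. Markov's inequality then bounds $\omega(\mu_t)$ and $\mu_t(H)$ away from zero, uniformly in $t$.

Now let $s\le t$ and $x\in E$ be arbitrary, and put
$$g=f-\frac{\mu_t(f)}{\mu_t(H)}\,H,\qquad\sigma=\delta_x-\frac{h_0(x)}{\mu_s(h_0)}\,\mu_s .$$
By these bounds and (6), the quantities $\|g\|$, $\|\sigma\|/V(x)$ and $\|h_0\|/\mu_s(h_0)$ are bounded uniformly in $s,t,x,f$.

Since $\mu_sQ_{s,t}g=0$, the function in the statement takes the value $\sigma Q_{s,t}g/\mu_s(h_0)$ at $x$. Since $\sigma(h_0)=0$, estimate (7) finishes the proof. ∎

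## References

- **[ADO]** M. Arnaudon, P. Del Moral, E. M. Ouhabaz, *A Lyapunov approach to stability of positive semigroups: an overview with illustrations*, arXiv:2301.03484.
- **[BCGM]** V. Bansaye, B. Cloez, P. Gabriel, A. Marguet, *A non-conservative Harris ergodic theorem*, J. London Math. Soc. 106 (2022); arXiv:1903.03946.
- **[CM]** J. A. Cañizo, S. Mischler, *Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups*, J. Funct. Anal. 284 (2023); arXiv:2110.09650.
- **[CV]** N. Champagnat, D. Villemonais, *General criteria for the study of quasi-stationarity*, Electron. J. Probab. 28 (2023); arXiv:1712.08092.
- **[DFMP]** R. Douc, G. Fort, E. Moulines, P. Priouret, *Forgetting the initial distribution for hidden Markov models*, Stochastic Process. Appl. 119 (2009).
- **[DGe]** P. Del Moral, M. Gerber, *A perturbation theory for Feynman–Kac models and their particle interpretations*, arXiv:2610.21587.
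- **[DGu]** P. Del Moral, A. Guionnet, *On the stability of interacting processes with applications to filtering and genetic algorithms*, Ann. Inst. H. Poincaré Probab. Statist. 37 (2001).
- **[DHJ]** P. Del Moral, E. Horton, A. Jasra, *On the stability of positive semigroups*, Ann. Appl. Probab. 33 (2023); arXiv:2112.03751. Numbering follows the arXiv version.
- **[HM]** M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkhäuser, 2011.
- **[KKM]** A. Korepanov, Z. Kosloff, I. Melbourne, *Explicit coupling argument for nonuniformly hyperbolic transformations*, arXiv:1602.03795.
- **[KV]** M. L. Kleptsyna, A. Yu. Veretennikov, *On discrete time ergodic filters with wrong initial data*, Probab. Theory Related Fields 141 (2008).
- **[W]** N. Whiteley, *Stability properties of some particle filters*, Ann. Appl. Probab. 23 (2013), 2500–2537; arXiv:1109.6779.
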